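\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\def\Q{{\mathbf Q}} \def\Z{{\mathbf Z}} \def\B{{\mathbf B}}
\def\BB{{\mathbb B}} \def\RR{{\mathbb R}} \def\VV{{\mathbb V}}
\def\cO{{\mathscr O}} \def\hO{\widehat{\mathscr O}}
\def\cD{{\mathscr D}} \def\cF{{\mathscr F}} \def\cM{{\mathscr M}}
\def\rg{{\rm R}\Gamma}
\def\Hom{{\rm Hom}} \def\RHom{{\rm RHom}}
\def\RHHom{{\rm R}{\mathscr H}om}
\def\fnr{F^{\rm nr}} \def\sm{{\rm sm}} \def\ind{{\rm ind}}
\def\bff{\B_{\rm FF}} \def\bpff{\B_{\rm pFF}} \def\bac{\B_{\rm ac}}
\def\bdr{\B_{\rm dR}} \def\bpdr{\B_{\rm pdR}}
\def\bst{\B_{\rm st}} \def\bcris{\B_{\rm cris}}

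\title[Monodromy on acyclic period rings]
{Monodromy on acyclic period rings and the $C_{\rm st}$ conjecture
for compactly supported cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be the ring of functions on $Y_{\rm FF}$. Colmez, Gilles and Nizio{\l}
embed $\B[\log\tilde p]$ in a ring without higher Galois cohomology, at the cost
of the relation $N\varphi=p\varphi N$. We show that the relation can be kept if
and only if the residue field has no finite extension of degree divisible by~$p$.
We then prove their $C_{\rm st}$ conjecture for all partially proper varieties,
with no finiteness or smoothness hypothesis. The limit over finite extensions must
for this be moved inside the derived Hom. The method also gives a derived
$C_{\rm st}$ theorem for cohomology without supports, for smooth varieties with
finite-dimensional de Rham cohomology.
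\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

As in~\cite{CGN}, let $\kappa$ be a countable perfect field of characteristic~$p$,
let $K$ be a finite totally ramified extension of $F=W(\kappa)[\frac1p]$, and let
$C$ be the completion of~$\overline K$. Colmez, Gilles and Nizio{\l} predict that
the Hyodo--Kato cohomology of an analytic variety $Y$ can be read off from its
compactly supported pro-\'etale cohomology $\RR_c(Y,\Q_p)$. The latter is viewed
as a $G_K$-equivariant functor on perfectoid spaces over~$C$
(see~\S\,\ref{sheaves}).

\begin{conj}[{\cite[conj.\,3.22]{CGN}}]\label{conj}
For $Y$ smooth and partially proper of dimension~$d$ over~$K$,
$$\rg_{\rm HK}(Y_C)\simeq\varinjlim\nolimits_{[L:K]<\infty}
\RHom_{G_L}(\RR_c(Y,\Q_p(d))[2d],\BB_{\rm pFF}),$$
compatibly with $\varphi$, $N$, $G_K$ and the Hyodo--Kato isomorphism.
\end{conj}

The ring $\bpff$ contains $\bff^+:=\B[\log\tilde p]$, and the main theorem
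of~\cite{CGN} (th.\,3.19) says that it is \emph{acyclic}. By this we mean that, for
every finite $L/K$, its $G_L$-cohomology is $F_L:=L\cap\fnr$ in degree~$0$ and
vanishes in the other degrees. However, the relation $N\varphi=p\varphi N$ fails on
$\bpff$ \cite[rem.\,3.20]{CGN}. So the right side of the conjecture is not, on the
face of it, a complex of $(\varphi,N,G_K)$-modules\footnote{In this paper the relation
$N\varphi=p\varphi N$ is part of the definition of such a module.}.
Our first result says exactly when this can be repaired.

\begin{theo}\label{main1}
The following conditions are equivalent.

{\rm (a)} No finite extension of $\kappa$ has degree divisible by~$p$.

{\rm (b)} There is an acyclic $\bff^+$-algebra to which $\varphi$ and $N$ extend, as an
automorphism and a derivation commuting with $G_K$, in such a way that
$N\varphi=p\varphi N$.

If they hold, there is such an algebra $\bac^+$ which embeds in
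$\bpdr^+=\bdr^+[\log t]$ and for which $\bac:=\bac^+[\frac1t]$ is acyclic too.
\end{theo}

Thus the defect disappears when $\kappa$ is algebraically closed, and it is
unavoidable when $[K:\Q_p]<\infty$. The obstruction uses no multiplication, and it
applies equally to Fontaine's ring $\bst^+$ (prop.\,\ref{obstr}).

Colmez, Gilles, Li and Nizio{\l} \cite[th.\,1.9]{CGLN} have proved conj.\,\ref{conj}
for $[K:\Q_p]<\infty$, under the hypothesis that the de Rham cohomology of $Y$ is
finite-dimensional. They also prove the filtered $C_{\rm dR}$ conjecture without
this hypothesis. In infinite dimension, \cite[rem.\,3.23]{CGN} warns that the limit
over $L$ should be interpreted locally on~$Y$. Indeed, if $\kappa\neq\overline\kappa$,
the formula as displayed holds \emph{only} in finite dimension (prop.\,\ref{outside}).
We obtain a global formula by moving the limit inside $\RHom$, that is, by using the
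sheaf
$$\Lambda^\ind:=\varinjlim\nolimits_L{\rm Ind}_{G_L}^{G_K}\Lambda$$
of locally constant functions from $G_K$ to a period sheaf~$\Lambda$. Below, $(-)^\vee$
denotes the linear dual, over $\fnr$ or over~$K$.

\begin{theo}\label{main2}
Let $Y$ be a partially proper variety over $K$, possibly singular.

{\rm (i)} There is a natural isomorphism, compatible with $\varphi$, $N$, $G_K$ and
with the condensed structures,
$$\rg_{{\rm HK},c}(Y_C)^\vee\simeq\RHom_{G_K}(\RR_c(Y,\Q_p),\BB_{\rm pFF}^\ind).$$
In particular, for every smooth $Y$ of pure dimension $d$,
$$\rg_{\rm HK}(Y_C)\simeq\RHom_{G_K}(\RR_c(Y,\Q_p(d))[2d],\BB_{\rm pFF}^\ind).$$

{\rm (ii)} Likewise
$\rg_{{\rm dR},c}(Y)^\vee\simeq\RHom_{G_K}(\RR_c(Y,\Q_p),\BB_{\rm pdR})$, and the map
$\BB_{\rm pFF}\to\BB_{\rm pdR}$ induces the Hyodo--Kato isomorphism.

{\rm (iii)} If $\kappa$ satisfies {\rm (a)}, the formulas of {\rm (i)} hold with
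$\BB_{\rm ac}$ in place of $\BB_{\rm pFF}$, in the derived category of
$(\varphi,N,G_K)$-modules {\rm(}without topology{\rm)}.

{\rm (iv)} If $Y$ is smooth with finite-dimensional de Rham cohomology, the formulas
for $\rg_{{\rm HK},c}(Y_C)^\vee$ and $\rg_{{\rm dR},c}(Y)^\vee$ in {\rm (i)--(iii)}
remain true when the supports are dropped on both sides.
\end{theo}

Part (iv) is a derived form of the conjecture of Colmez and Nizio{\l}~\cite{CN5}.
Such a form is left open in \cite[\S\,1.1.2]{CGLN}, because derived duals of Fr\'echet
spaces behave badly.

Our proof never dualizes a space of differential forms. Its geometric input is the
comparison theorem of~\cite{CGN2}, as in~\cite{CGLN}. We also use the vanishing of
$\RHHom(\hO,\Lambda)$ for period sheaves $\Lambda$ in which $t$ is invertible. This is
due to~\cite{CGLN} for $\BB_{\rm pFF}$ and $\BB_{\rm pdR}$, following computations of
Ansch\"utz and Le Bras~\cite{ALB}. We observe that this vanishing extends formally to
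\emph{all} complexes of $\hO$-modules. One may then replace $\Q_p$ by
$\BB_e=\BB[\frac1t]^{\varphi=1}$, and what remains is linear algebra of the kind found
in \cite[ch.\,10]{FF}. We prove nothing new about the Hodge filtration, and we treat
constant coefficients only.

\section{Killing Galois cohomology while keeping $N\varphi=p\varphi N$}

\subsection{Galois cohomology of $\B$}
Galois cohomology is computed with continuous cochains, and $L$ always denotes a finite
extension of~$K$. If $M$ is a $G_K$-module, we put $M^\sm=\bigcup_LM^{G_L}$.
A \emph{smooth module} is an $\fnr$-vector space $M$ with a semilinear action of $G_K$
such that $M=M^\sm$. By averaging, smooth modules form a semisimple category, whose
simple objects are finite-dimensional. We write $\breve F$ for the completion of $\fnr$.

On $\bff^+=\B[\log\tilde p]$ we have $N(\B)=0$ and
$$\varphi(\log\tilde p)=p\log\tilde p,\qquad N(\log\tilde p)=-1,\qquad
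(\sigma-1)\log\tilde p={\rm Kum}_p(\sigma)\,t .$$
The ring $L\otimes_{F_L}\bff^+$ injects into $\bdr^+$ \cite[prop.\,10.3.15]{FF}, so
$(\bff^+)^\sm=\fnr$. We borrow the following facts from
\cite[lemmas 3.3, 3.5, 3.8]{CGN}; for (ii), apply the last of these lemmas to each
$\B^I$.

\begin{prop}\label{recall}
{\rm (i)} We have $H^i(G_L,\B)=0$ for $i\geq2$, and
$H^i(G_L,\B)\simeq H^i(G_L,\B[\frac1t])$ for all~$i$.

{\rm (ii)} If $x\in{\rm Fr}(\B)$ and $\sigma\mapsto(\sigma-1)x$ is a continuous cocycle
$G_L\to\B$, then $x\in\B$.
\end{prop}

Let $E$ be a perfectoid field of characteristic $p$, with pseudo-uniformizer $\varpi$.
Let $\B_E$ be the completion of $W(\cO_E)[\frac1{p[\varpi]}]$ for the valuations
$v_s(\sum[a_n]p^n)=\inf_n(v(a_n)+ns)$, $s>0$. Thus $\B=\B_{C^\flat}$. The next lemma is
the well-known vanishing of $H^1(\cO(1))$ on the curve attached to $E$
(cf.~\cite[\S\,6.2]{KL}). We need it for $E$ not algebraically closed, so we recall the
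proof.

\begin{lemm}\label{onto}
The map $\varphi-p:\B_E\to\B_E$ is surjective.
\end{lemm}
\begin{proof}
For a monomial $x=[a]p^n$, put
$$y=-\sum_{k\geq0}p^{-k-1}\varphi^k(x)\ \text{ if $v(a)\geq1$},\qquad
y=\sum_{k\geq0}p^{k}\varphi^{-k-1}(x)\ \text{ if $v(a)<1$}.$$
The $k$-th term has valuation at least $v_s(x)+p^k-1-(k+1)s$ in the first case, and at
least $v_s(x)-1+ks$ in the second. Hence the series converges, $(\varphi-p)y=x$, and
$v_s(y)\geq v_s(x)-c(s)$ with $c(s)$ independent of~$x$. This suffices, since every
element of $\B_E$ is the sum of a series of monomials tending to~$0$ (the exponents $n$
being allowed to repeat).
\end{proof}

\begin{prop}\label{cocycle}
The map $\varphi-p$ is surjective on $H^1(G_K,\B)$. For every $a\in F$ there is a cocycle
$w:G_K\to\B^{\varphi=p}+\breve Ft$, continuous with values in $\B$ and in $\bcris^+$, such
that
$$(\varphi-p)w_\sigma=a\,(\sigma-1)\log\tilde p\qquad(\sigma\in G_K).$$
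\end{prop}
\begin{proof}
Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension, $\gamma$ a topological generator of
its Galois group $\Gamma$, and $E$ the tilt of its completion. Almost \'etale descent gives
$\rg(G_{K_\infty},\B)=\B_E[0]$ (cf.~\cite[prop.\,II.2.1]{FS}). Therefore
$$H^1(G_K,\B)=H^1(\Gamma,\B_E)=\B_E/(\gamma-1)\B_E,$$
and the first assertion follows from lemma~\ref{onto}.

So there are a continuous cocycle $w'$ and $b\in\B$ with
$(\varphi-p)w'_\sigma=(\sigma-1)(a\log\tilde p+b)$. Write $b=(\varphi-p)b'$ with $b'\in\B$.
Then $w_\sigma=w'_\sigma-(\sigma-1)b'$ satisfies the required identity. Finally, choose
$y\in\breve F$ with $p(\varphi-1)y=a$. Since $(\varphi-p)(yt)=at$, the continuous function
$\sigma\mapsto w_\sigma-{\rm Kum}_p(\sigma)\,yt$ takes its values in the Banach space
$\B^{\varphi=p}=(\bcris^+)^{\varphi=p}$.
\end{proof}

\subsection{An obstruction}
The implication (b)$\Rightarrow$(a) of th.\,\ref{main1} is a special case of the following
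statement.

\begin{prop}\label{obstr}
Let $\Lambda_0$ be $\bff^+$ or $\bst^+$, and let $\Lambda_0\to\Lambda$ be a morphism of
$(\varphi,N,G_K)$-modules over $\fnr$. Suppose that it induces an isomorphism
$F\simeq\Lambda^{G_K}$, and that every continuous cocycle $G_K\to\Lambda_0$ becomes a
coboundary in~$\Lambda$. Then no finite extension of $\kappa$ has degree divisible by~$p$.
\end{prop}
\begin{proof}
Let $a\in F$, let $w$ be as in prop.\,\ref{cocycle}, and choose $x\in\Lambda$ with
$(\sigma-1)x=w_\sigma$. As $N(w_\sigma)=0$, the element $Nx$ is invariant, so $Nx\in F$.
The element $(\varphi-p)x-a\log\tilde p$ is invariant as well, hence lies in $F$ and is
killed by~$N$. Thus
$$-a=N(\varphi-p)x=p(\varphi-1)Nx .$$
We conclude that $\varphi-1$ is surjective on~$F$.

If $a\in W(\kappa)$ and $(\varphi-1)y=a$ with $y\in F$, the class of $y$ lies in
$(F/W(\kappa))^{\varphi=1}=\Q_p/\Z_p$. So we can arrange that $y\in W(\kappa)$. It follows
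that $z\mapsto z^p-z$ is surjective on $\kappa$, and $\kappa$ has no cyclic extension of
degree~$p$.

If $L/K$ is unramified, Hilbert's theorem 90 gives $\Lambda^{G_L}=F_L\otimes_F\Lambda^{G_K}$
and $H^1(G_L,\Lambda_0)=F_L\otimes_FH^1(G_K,\Lambda_0)$. The hypotheses therefore hold
over $L$, and no finite extension of $\kappa$ has a cyclic extension of degree~$p$. By
Cauchy's theorem, every finite Galois extension of $\kappa$ has degree prime to~$p$.
\end{proof}

\begin{rema}
Suppose that $[K:\Q_p]<\infty$. Then allowing $\Lambda$ to be a complex does not help. Let
$\eta\in H^1(G_K,\Q_p)$ be unramified and nonzero, and let $u=1+p^2$. By local class field
theory, $\eta\cup{\rm Kum}_p$ and $\log\chi_{\rm cycl}\cup{\rm Kum}_u$ both span the line
$H^2(G_K,\Q_p(1))$. The functor $D_{\rm st}$ sends ${\rm Kum}_u$ to a split extension of
$(\varphi,N)$-modules. On the other hand, the product of the images of $\eta$ and
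${\rm Kum}_p$ generates
$${\rm Ext}^2_{\varphi,N}(D_{\rm st}(\Q_p),D_{\rm st}(\Q_p(1)))=F/(\varphi-1)F\neq0 .$$
So no triangulated functor from the category $\cD_K$ of \S\,\ref{sheaves} to the derived
category of $(\varphi,N)$-modules extends the exact functor $D_{\rm st}$ on semistable
representations.
\end{rema}

\subsection{Construction of $\bac^+$}\label{construction}
Until the end of this section we assume condition~(a). We adjoin primitives of all cocycles
and iterate, as in \cite[rem.\,A.15]{CGN}. The new point is that at each step the failure
of $N\varphi=p\varphi N$ is a map with values in the constants, which the next lemma allows
us to remove.

\begin{lemm}\label{solve}
Let $W$ be a smooth module with an equivariant semilinear bijection~$\varphi$. For every
equivariant $\varphi$-semilinear map $\delta:W\to\fnr$ there is an equivariant linear map
$\mu:W\to\fnr$ with $\mu\varphi-p\varphi\mu=\delta$.
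\end{lemm}
\begin{proof}
Equivariant maps to $\fnr$ factor through the projector onto the inertia invariants, and
these invariants are $\fnr\otimes_FW_0$, with $W_0=W^{G_K}$. So it is enough to solve the
equation for maps $W_0\to F$. Let $R$ be the twisted Laurent polynomial ring
$F[\varphi^{\pm1}]$, and let $F'$ be $F$ with the generator acting by $p\varphi$. The
cokernel of $\mu\mapsto\mu\varphi-p\varphi\mu$ is ${\rm Ext}^1_R(W_0,F')$. We must thus show
that $F'$ is an injective $R$-module. Nonzero left ideals of $R$ have finite codimension,
so by Baer's criterion we may assume that $\dim_FW_0<\infty$.

Then $\Delta=\Hom_F(W_0,F)$ is an isocrystal for $\Phi(\mu)=p\varphi\mu\varphi^{-1}$, and the
equation reads $(1-\Phi)\mu=\delta\varphi^{-1}$. By the Dieudonn\'e--Manin theorem it has a
solution in $\breve F\otimes_F\Delta$. The solutions form a torsor under the
finite-dimensional $\Q_p$-vector space $V=(\breve F\otimes_F\Delta)^{\Phi=1}$. By (a), the
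profinite group $G_\kappa$ has order prime to $p$, so $H^1(G_\kappa,V)=0$. Hence some solution
is fixed by $G_\kappa$, and this solution lies in~$\Delta$.
\end{proof}

Call a $\B$-module with a semilinear action of $G_K$ \emph{elementary} if it is finite free,
the action is continuous, and its restriction to some $G_L$ is a successive extension of
copies of~$\B$. Call it \emph{ind-elementary} if it is a filtered union of elementary
submodules. A continuous cochain is then a continuous cochain with values in one of these
submodules\footnote{The modules below are free over $\B$, and this amounts to continuity for
the locally convex direct sum topology.}. For $M$ ind-elementary we have
\begin{equation}\label{high}
H^i(G_L,M)=0\ \text{ for $i\geq2$},\qquad
H^i(G_L,M)\simeq H^i(G_L,M[\tfrac1t])\ \text{ for all $i$}.
\end{equation}
Indeed, we may assume $M$ elementary. For large $L$ the claim follows from
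prop.\,\ref{recall} by d\'evissage, and we descend by taking invariants under a finite group.

A \emph{stage} is an ind-elementary $\bff^+$-algebra $A$, on which $G_K$ acts by ring
automorphisms, such that:

$\bullet$ $A^\sm=\fnr$;

$\bullet$ $A$ has an automorphism $\varphi$ and a derivation $N$ which extend those of
$\bff^+$, commute with $G_K$, and satisfy $N\varphi=p\varphi N$.

For instance, $\bff^+$ is a stage. Since $\varphi$ is semilinear and $N$ is linear over $\B$,
they preserve continuous cochains. So they act on the smooth module
$$W(A):=\varinjlim\nolimits_LH^1(G_L,A),$$
and $\varphi$ is bijective on it. Note that $W(A)^{G_L}=H^1(G_L,A)$.

\begin{prop}\label{step}
Let $A$ be a stage. There is a stage $A'$, which is a polynomial algebra over $A$ and whose
structures extend those of $A$, such that $W(A)\to W(A')$ is zero. Moreover, every
equivariant morphism of $\bff^+$-algebras $A\to\bpdr^+$ extends to such a morphism
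$A'\to\bpdr^+$.
\end{prop}
\begin{proof}
Put $W=W(A)$, and write $W=\bigoplus_jV_j$ with $V_j$ finite-dimensional and $G_K$-stable.

\smallskip
$\bullet$ \emph{A universal extension.} We have
$$H^1(G_K,\Hom_{\fnr}(V_j,A))=\Hom_{\fnr}(V_j,W)^{G_K}.$$
Choose a cocycle representing the inclusion $V_j\subset W$. Together these cocycles give maps
$c_\sigma:W\to A$. Let $G_K$ act on $E=A\oplus W$ by
$\sigma(a,v)=(\sigma a+c_\sigma(\sigma v),\sigma v)$. By construction:
\begin{itemize}
\item[$(*)$] if $e\in E$ has image $v\in W$, then $\sigma\mapsto(\sigma-1)e$ is, on a small open
subgroup, a continuous cocycle with values in $A$ and with class~$v$.
\end{itemize}
In particular $E^\sm=A^\sm=\fnr$. Moreover, every continuous cocycle $G_L\to A$ is, on an open
subgroup, the coboundary of an element of~$E$.

\smallskip
$\bullet$ \emph{Extension of maps} (cf.~\cite[lemma 3.17]{CGN}). Let $T$ be an $\fnr$-vector
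space with a semilinear action of $G_K$, and let $u:A\to T$ be equivariant, and linear or
$\varphi$-semilinear. Suppose that $u$ takes each continuous cocycle $G_L\to A$ to a cocycle
which is a coboundary on an open subgroup. We claim that $u$ extends to a map $E\to T$ of the
same kind.

It suffices to treat each $A\oplus V_j$. Choose a basis $(v_i)$ of $V_j$. For $L/K$ Galois and
large, $G_L$ fixes the $v_i$, and there are $x_i\in T$ with $u(c_\sigma(v_i))=(\sigma-1)x_i$
for $\sigma\in G_L$. Sending $(0,v_i)$ to $x_i$ defines a $G_L$-equivariant extension $u'$ of
$u$. The average of the $gu'g^{-1}$, for $g\in G_K/G_L$, is a $G_K$-equivariant extension.

\smallskip
$\bullet$ \emph{Correction of $N$.} Taking $T=E$, we extend $\varphi$ and $N$ to~$E$. By $(*)$
they induce the natural operators on $W=E/A$, so $\varphi$ is bijective on~$E$. The map
$\delta=N\varphi-p\varphi N$ is equivariant and vanishes on~$A$. It factors through the smooth
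module $W$, so its image lies in $E^\sm=\fnr$. Take $\mu$ as in lemma~\ref{solve} and replace
$N$ by $N-\mu$. Then $N\varphi=p\varphi N$ on~$E$.

\smallskip
$\bullet$ \emph{The algebra.} Put
$$A'=A\otimes_{{\rm Sym}(A)}{\rm Sym}(E)\cong A\otimes_{\fnr}{\rm Sym}(W),$$
the symmetric algebras being taken over $\fnr$. This is a polynomial algebra over $A$, and $E$
is its part of degree~$\leq1$. The action of $G_K$ and the map $\varphi$ extend to ring
automorphisms, and $N$ extends to a derivation. The required commutation relations hold because
they hold on $E$, which generates~$A'$. The map $W(A)\to W(A')$ is zero by $(*)$. As
$H^1(G_L,\bpdr^+)=0$ \cite[th.\,1.4]{CGN}, a morphism $A\to\bpdr^+$ extends to $E$, hence
to~$A'$.

\smallskip
$\bullet$ \emph{$A'$ is ind-elementary.} Let $V$ be a finite sum of $V_j$'s, and let $M\subset A$
be an elementary submodule containing $1$ such that $c$ defines a continuous cocycle with values
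in $\Hom(V,M)$. Choose elementary submodules $M_n,\dots,M_0$ of $A$, with $M_n$ arbitrary and
$M_{k-1}\supset M\cdot M_k$. Then $\bigoplus_{k\leq n}M_k\otimes{\rm Sym}^kV$ is $G_K$-stable and
finite free, and the action on it is continuous. It is a successive extension of the elementary
modules $M_k\otimes{\rm Sym}^kV$, so it is elementary. Every finite subset of $A'$ lies in such a
module.

\smallskip
$\bullet$ \emph{Smooth vectors} (cf.~\cite[lemma 2.4]{CGN}). Suppose that $x\in(A')^\sm$ has
degree $n\geq1$. Then $x\in A[X_1,\dots,X_m]$, where the $X_i$ correspond to a basis of some $V$ as
above. Let $G_L$ fix $x$ and this basis. The $\partial/\partial X_i$ commute with $G_L$. Applying
$n-1$ of them suitably, we get an element of $E^\sm$ of degree exactly~$1$. This contradicts
$E^\sm=\fnr$. Hence $(A')^\sm=A^\sm=\fnr$.
\end{proof}

We put $A_0=\bff^+$, $A_{n+1}=A_n'$, and
$$\bac^+:=\varinjlim\nolimits_nA_n,\qquad\bac:=\bac^+[\tfrac1t].$$
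Then $\bac^+$ is a stage and $W(\bac^+)=0$. Thus $H^0(G_L,\bac^+)=F_L$ and $H^1(G_L,\bac^+)=0$ for
all $L$. By~(\ref{high}), both $\bac^+$ and $\bac$ are acyclic.

\subsection{Embedding in $\bpdr^+$}
Prop.\,\ref{step} provides an equivariant morphism of $\bff^+$-algebras
$\iota:\bac^+\to\bpdr^+$. The next lemma completes the proof of th.\,\ref{main1}.

\begin{lemm}
The map $\iota$ is injective.
\end{lemm}
\begin{proof}
Let $M\subset\bac^+$ be elementary, with a basis $e_1,\dots,e_n$ such that
$(\sigma-1)e_i\in\sum_{j<i}\B e_j$ for $\sigma\in G_L$. Suppose that $M'=M\cap\ker\iota$ is nonzero.
Let $i$ be minimal such that ${\rm Fr}(\B)\otimes M'$ meets $\sum_{j\leq i}{\rm Fr}(\B)e_j$
nontrivially. The intersection contains a unique element of the form $x=e_i+\sum_{j<i}x_je_j$, and
$x$ is fixed by $G_L$ by uniqueness.

If $x_{j+1},\dots,x_{i-1}\in\B$, the invariance of $x$ shows that $\sigma\mapsto(\sigma-1)x_j$ is a
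continuous cocycle with values in $\B$. So $x_j\in\B$ by prop.\,\ref{recall}\,(ii). By descending
induction, $x\in M^{G_L}\subset F_L$. But then $\ker\iota$ contains a nonzero element of $\B$, which is
absurd.
\end{proof}

\section{Morphisms into period sheaves}

\subsection{Period sheaves}\label{sheaves}
Let ${\rm Perf}_K$ be the $v$-site of perfectoid spaces over $K$ (with the usual cut-off cardinal),
and let $\cD_K$ be the derived $\infty$-category of sheaves of $\underline{\Q}_p$-modules on it. Such a
sheaf is a sheaf on ${\rm Perf}_C$ with a continuous action of $G_K$. So $\cD_K$ is an equivariant form
of the category of Vector Spaces, which embeds fully faithfully \cite[th.\,1.1]{TVS} in the category of
Topological Vector Spaces used in~\cite{CGLN}. We write $\RHom_{G_L}$ for $\RHom$ in $\cD_L$, and
$\rg(L,-)=\RHom_{G_L}(\Q_p,-)$. Countable products of sheaves are exact, and the cohomology of a
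quasi-compact quasi-separated diamond commutes with filtered colimits of sheaves.

For a diamond or a profinite set $X$, we put $\cF^X=\RHHom(\Q_p[X],\cF)$. The condensed structure on
$\RHom_{G_K}(A,\cF)$ is given by $T\mapsto\RHom_{G_K}(A,\cF^T)$.

From now on, $I\subset\,]0,\infty[$ denotes a sufficiently large compact interval with rational
endpoints. The usual sheaves $\hO$, $\BB^I$, $\BB={\rm R}\varprojlim_I\BB^I$ and
$\BB_{\rm dR}^+={\rm R}\varprojlim_k\BB_{\rm dR}^+/t^k$ have no higher cohomology on affinoid perfectoid
spaces. The ring $\BB^I/t$ is a finite product of copies of $\hO$, and $\BB_{\rm dR}^+/t^k$ is a direct
factor of $\BB^I/t^k$. We put $\BB_{\rm FF}=\BB[\log\tilde p,\frac1t]$ and
$\BB_e=\BB[\frac1t]^{\varphi=1}$, so that $\BB_e/\Q_p=\BB_{\rm dR}/\BB_{\rm dR}^+$. We use three sheaves of
$\BB_{\rm FF}$-algebras.

$\bullet$ $\BB_{\rm pdR}=\BB_{\rm dR}^+[\log t,\frac1t]$.

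$\bullet$ $\BB_{\rm ac}=(\varinjlim_MM\otimes_\B\BB)[\frac1t]$, where $M$ runs through the elementary
submodules of $\bac^+$ (when (a) holds).

$\bullet$ $\BB_{\rm pFF}=(\varinjlim_{L,m}\varprojlim_I\B^{J,\leq m}_{{\rm uni},L}\otimes_{\B^J}\BB^I)[\frac1t]$,
as in \cite[\S\,2.1.2]{CGLN}. Here $J\supset I$ is an open interval growing with $I$, and the
$\B^{J,\leq m}_{{\rm uni},L}$ are the finite free $\B^J$-modules from which $\bpff$ is built in
\cite[\S\,3.3]{CGN}. The projective limit is also the derived limit. Indeed, the proof of
\cite[lemma 3.14]{CGN} applies over any affinoid perfectoid space over $C$, since the restriction maps between
the $\BB^I$ have dense image there. We normalize $\varphi$ and the map to $\BB_{\rm pdR}$ so that they extend
those of $\BB_{\rm FF}$.

For each of the three sheaves, the \v{C}ech complex of the cover ${\rm Spa}\,C\to{\rm Spd}\,L$ identifies
$\rg(L,-)$ with the $G_L$-cohomology of the corresponding ring. For a sheaf of $\BB_{\rm FF}$-modules
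$\Lambda$, we put $\Lambda^\sm=\varinjlim_LH^0(L,\Lambda)$. This is a smooth module. It is $\overline K$ for
$\BB_{\rm pdR}$, and $\fnr$ for the other two sheaves.

\subsection{The comparison theorem}
Varieties are separated, taut, countable at infinity and of finite dimension. For $f:Y\to{\rm Spd}\,K$ partially
proper and a sheaf $\cF$ on ${\rm Perf}_K$, put
$$\RR(Y,\cF)={\rm R}f_*f^*\cF,\qquad
\RR_c(Y,\cF)=\varinjlim\nolimits_Z[\RR(Y,\cF)\to\RR(Y\setminus Z,\cF)].$$
Here $Z$ runs through the quasi-compact open subsets of~$Y$. Square brackets denote fibres, or derived eigenspaces.
A $(\varphi,N,G_K)$-module is \emph{ind-finite} if it is smooth and is the union of its finite-dimensional
submodules. Such modules form a Serre subcategory of the smooth $(\varphi,N,G_K)$-modules.

The next theorem collects what we use about Hyodo--Kato cohomology. Part (i) comes from \cite{CN3,CN4} and
\cite[th.\,1.2]{AGN}. Part (ii) is \cite[th.\,1.11]{CGN2}, divided by $t^r$ to remove the twists; see
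\cite[\S\,1.3]{CGLN} for the Galois action\footnote{These references use solid modules. Here $D$ is the inductive
limit of the Hyodo--Kato complexes of the $Y_L$, whence its smooth structure. Its cohomology groups are inductive
limits of finite-dimensional spaces, so the solid tensor products with $D$ agree with the algebraic ones.}.

\begin{theo}\label{input}
Let $Y$ be smooth and partially proper over~$K$. Let $?=c$, or let $?=\emptyset$ and assume that the de Rham
cohomology of $Y$ is finite-dimensional. Put $D=\rg_{{\rm HK},?}(Y_C)$.

{\rm (i)} $D$ is a bounded complex of smooth $(\varphi,N,G_K)$-modules with ind-finite cohomology, and there is a natural
Hyodo--Kato isomorphism $D\otimes_{\fnr}\overline K\simeq\rg_{{\rm dR},?}(Y)\otimes_K\overline K$. If $Y$ has pure
dimension $d$, cup product and trace give
$$\rg_{\rm HK}(Y_C)\simeq(\rg_{{\rm HK},c}(Y_C)\{d\}[2d])^\vee,$$
compatibly with de Rham duality. Here the twist $\{d\}$ divides $\varphi$ by $p^d$.

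{\rm (ii)} For each $r\geq0$ there is a $\BB^I$-linear isomorphism on ${\rm Perf}_K$, natural and compatible with Frobenius,
$$\tau_{\leq r}\RR_?(Y,\BB^I)\simeq\tau_{\leq r}
\big[[D\otimes_{\fnr}t^{-r}\BB^I[\log\tilde p]]^{N=0}\to{\mathbb T}_r\big],$$
where ${\mathbb T}_r$ is a complex of $\BB^I/t^r$-modules {\rm(}built from the filtered de Rham complex{\rm)}.
\end{theo}

\subsection{Elimination of the $\hO$-modules}
We say that $\Lambda\in\cD_K$ is \emph{local} if $\RHHom_{\Q_p}(\hO,\Lambda)=0$. For $\BB_{\rm pFF}$ and $\BB_{\rm pdR}$ this
property is proved in~\cite{CGLN}, using Mac Lane resolutions. We need it for other sheaves too. We use the familiar
argument of homotopy theory in which the scalars contract a vector group.

\begin{prop}\label{local}
Let $\Lambda$ be a sheaf whose restriction to ${\rm Perf}_C$ has the form $(\varinjlim_\alpha\cM_\alpha)[\frac1t]$, for a
filtered system of $\BB$-modules $\cM_\alpha$. Suppose that each $\cM_\alpha$ is the derived limit of a tower of
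$\BB$-modules which are finite sums of sheaves $\BB^I$ or $\BB_{\rm dR}^+/t^k$. Then $\Lambda$ is local.

This applies to any direct sum of copies of $\BB_{\rm pFF}$, $\BB_{\rm ac}$ or $\BB_{\rm pdR}$.
\end{prop}
\begin{proof}
We may work over~$C$. Let $X$ be the open disc of radius $p$, and let $X'$ be the closed disc of the same radius. Write $e_0$
and $e_1$ for evaluation at the points $0$ and~$1$. For any $\cF$ we have $\cF^X=\cF\oplus\cF^X_{\rm red}$, where
$\cF^X_{\rm red}$ is the fibre of $e_0$, and similarly for~$X'$.

We have $\rg_{\rm HK}(X)=\fnr$. Th.\,\ref{input}\,(ii) with $r=0$ shows that ${\mathscr H}^0((\BB^I)^X)$ is free of rank one over
$\BB^I$, so ${\mathscr H}^0((\BB^I)^X_{\rm red})=0$. With $r=i\geq1$, it shows that ${\mathscr H}^i((\BB^I)^X_{\rm red})$ is killed
by~$t^i$. Hence ${\mathscr H}^i((\BB_{\rm dR}^+/t^k)^X_{\rm red})$ is killed by $t^{2i+1}$. These exponents depend neither on $I$ nor
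on~$k$. By the Milnor sequence, each cohomology sheaf of $(\cM_\alpha)^X_{\rm red}$ is killed by a power of~$t$.

Since $X'$ is affinoid, $e_1:\Lambda^{X'}_{\rm red}\to\Lambda$ factors as
$$\Lambda^{X'}_{\rm red}=\varinjlim\nolimits_\alpha(\cM_\alpha)^{X'}_{\rm red}[\tfrac1t]
\to\varinjlim\nolimits_\alpha(\cM_\alpha)^{X}_{\rm red}[\tfrac1t]=0\to\Lambda .$$
Thus $e_0=e_1$ as maps $\Lambda^{X'}\to\Lambda$. Now scalar multiplication $X'\times\hO\to\hO$ gives a map
$\RHHom(\hO,\Lambda)\to\RHHom(\hO,\Lambda^{X'})$. Its composite with $e_1$ is the identity, and its composite with $e_0$ is zero.
Hence $\RHHom(\hO,\Lambda)=0$.
\end{proof}

We call an object of $\cD_K$ \emph{negligible} if it lies in the subcategory generated under shifts and colimits by the complexes of
$\hO$-modules. No topological condition is imposed on these complexes. For example, $\BB_e/\Q_p$ is negligible. If $A$ is a complex
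of $\BB^I$-modules, the cone of $A\to A[\frac1t]$ is negligible, being a colimit of successive extensions of the complexes
$A\otimes^{\rm L}_{\BB^I}(t^{-k}\BB^I/t^{1-k}\BB^I)$.

\begin{lemm}\label{formal}
Let $\Lambda$ be local.

{\rm (i)} If $A$ is negligible, then $\RHHom_{\Q_p}(A,\Lambda)=0$.

{\rm (ii)} If $A$ and $\Lambda$ are $\BB_e$-modules, then
$\RHHom_{\BB_e}(A,\Lambda)\overset{\sim}{\to}\RHHom_{\Q_p}(A,\Lambda)$.
\end{lemm}
\begin{proof}
For a sheaf of $\Q_p$-algebras ${\mathscr R}$ and a complex $A$ of ${\mathscr R}$-modules, we have
$$\RHHom_{\Q_p}(A,\Lambda)=\RHHom_{\mathscr R}(A,\RHHom_{\Q_p}({\mathscr R},\Lambda)).$$
Taking ${\mathscr R}=\hO$ gives (i). Applied to $\BB_e/\Q_p$, part (i) shows that evaluation at $1$ is an isomorphism
$\RHHom_{\Q_p}(\BB_e,\Lambda)\to\Lambda$. Its natural $\BB_e$-linear section is then an isomorphism as well, and taking
${\mathscr R}=\BB_e$ gives (ii).
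\end{proof}

\subsection{Recovering a $(\varphi,N,G_K)$-module}
We view smooth modules as \'etale sheaves on ${\rm Spd}\,K$. For a complex $D$ of smooth $(\varphi,N,G_K)$-modules, put
$$\VV(D)=[D\otimes_{\fnr}\BB_{\rm FF}]^{N=0,\varphi=1},\qquad
\VV^I(D)=[D\otimes_{\fnr}\BB^I[\log\tilde p,\tfrac1t]]^{N=0}.$$
Both functors commute with colimits. The following lemma is standard.

\begin{lemm}\label{bundle}
{\rm (i)} If $D$ is a finite-dimensional module, $\VV(D)$ is a finite locally free $\BB_e$-module in degree~$0$, and
$\VV(D)\otimes_{\BB_e}\BB_{\rm FF}\simeq D\otimes_{\fnr}\BB_{\rm FF}$.

{\rm (ii)} If $D$ is bounded with ind-finite cohomology, and $I'=I\cap p^{-1}I$, then
$\VV(D)\simeq[\varphi-1:\VV^I(D)\to\VV^{I'}(D)]$.
\end{lemm}
\begin{proof}
We may assume that $D$ is a finite-dimensional module, and work over an affinoid perfectoid space $S$ over~$C$. The operator $N$ is
surjective on $D\otimes\BB[\log\tilde p]$, and $\exp(\log\tilde p\cdot N_D)$ identifies $D\otimes\BB$ with its kernel, compatibly
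with~$\varphi$. The same holds for $\BB^I$.

Let ${\mathscr E}$ be the vector bundle on the Fargues--Fontaine curve $X_S$ attached to $(D,\varphi)$. Both complexes in (ii) compute
$\varinjlim_k\rg(X_S,t^{-k}{\mathscr E})$. By the ampleness of $\cO(1)$ and GAGA (\cite{KL}, \cite[\S\,II.2]{FS}), this is the module of
sections of ${\mathscr E}$ over the affine open subset ${\rm Spec}\,\BB_e(S)$ of the schematic curve. So it is finite projective of rank
$\dim D$, and its formation commutes with base change in~$S$. It generates $D\otimes\BB(S)[\frac1t]$, since $t^{-k}{\mathscr E}$ is globally
generated for large~$k$. A surjection between projective modules of the same finite rank is bijective, whence (i).
\end{proof}

Let $\Lambda$ be a sheaf of $\BB_{\rm FF}$-modules. An equivariant linear map $D\to\Lambda^\sm$ extends to $D\otimes\BB_{\rm FF}\to\Lambda$, and
can then be restricted to $\VV(D)$. This defines a morphism of complexes
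$$\beta:\Hom_{\fnr}(D,\Lambda^\sm)^{G_K}\to\RHom_{G_K}(\VV(D),\Lambda).$$

\begin{theo}\label{linear}
Suppose that $\Lambda$ is local, and that $H^i(L,\Lambda)=0$ for all $L$ and all $i\geq1$. Then $\beta$ is an isomorphism for every bounded $D$ with
ind-finite cohomology.
\end{theo}
\begin{proof}
Smooth modules form a semisimple category, so the source of $\beta$ is the derived Hom in this category. Both sides therefore take colimits in $D$
to limits, and we may assume that $D$ is a finite-dimensional module. Lemmas~\ref{formal} and~\ref{bundle} give
$$\RHHom_{\Q_p}(\VV(D),\Lambda)={\mathscr H}om_{\BB_e}(\VV(D),\Lambda)
={\mathscr H}om_{\BB_{\rm FF}}(D\otimes\BB_{\rm FF},\Lambda)=D^\vee\otimes_{\fnr}\Lambda .$$
Choose $L/K$ Galois such that $G_L$ fixes a basis of~$D$. Over $L$, this sheaf is a finite sum of copies of $\Lambda$, so it has no higher cohomology.
Taking invariants under ${\rm Gal}(L/K)$, we find that its cohomology over $K$ is $(D^\vee\otimes\Lambda^\sm)^{G_K}$, placed in degree~$0$. This
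identification is the map~$\beta$.
\end{proof}

\begin{rema}\label{operators}
Suppose that $\Lambda$ carries operators $\varphi$ and $N$ compatible with those of $\BB_{\rm FF}$. Then $\beta$ commutes with them. Indeed,
$\VV(D)\to D\otimes\BB_{\rm FF}$ is the counit of the adjunction between trivial actions and derived invariants. It is thus a morphism in the derived
category of sheaves of $(\varphi,N)$-modules, with $\varphi=1$ and $N=0$ on the source. Moreover, the evaluation pairing between
$\Hom_{\fnr}(D,\Lambda^\sm)^{G_K}$ and $D\otimes\BB_{\rm FF}$ commutes with $\varphi$ and satisfies the Leibniz rule for~$N$.

If $N\varphi=p\varphi N$ on $\Lambda$, then $\beta$ is a morphism in the derived category of $(\varphi,N)$-modules. Otherwise it is a morphism in the derived
category of modules with two operators subject to no relation.
\end{rema}

\section{The $C_{\rm st}$ conjecture for compactly supported cohomology}

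\subsection{The period morphism}
The de Rham and Hyodo--Kato cohomologies of a singular variety are defined from the smooth case by \'eh-descent (see \cite{Bo,Sh}). Their versions with compact
support are defined by the same formula as $\RR_c$.

\begin{prop}\label{period}
Let $Y$ be partially proper over $K$, and let $?=c$. Then $D=\rg_{{\rm HK},?}(Y_C)$ is bounded with ind-finite cohomology, the Hyodo--Kato isomorphism holds for $D$,
and there is a natural morphism
$$\RR_?(Y,\Q_p)\to\VV(D)$$
with negligible cone. The same is true for $?=\emptyset$ if $Y$ is smooth with finite-dimensional de Rham cohomology.
\end{prop}
\begin{proof}
We first show that, compatibly with Frobenius,
\begin{equation}\label{inverted}
\RR_?(Y,\BB^I)[\tfrac1t]\simeq\VV^I(D).
\end{equation}

$\bullet$ Suppose that $Y$ is smooth. Inverting $t$ in th.\,\ref{input}\,(ii) gives (\ref{inverted}) after the truncation $\tau_{\leq r}$, for every~$r$. As $D$ is bounded,
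both sides are bounded, and we take $r$ large with respect to the dimension of~$Y$.

$\bullet$ For any variety $Z$, put $Z_0=Z_{\rm red}$, let $Z_{j+1}$ be the reduced singular locus of $Z_j$, and let $\widetilde Z_j\to Z_j$ be Temkin's
desingularization~\cite{Te}. The map $\coprod_j\widetilde Z_j\to Z$ is proper, has a smooth source, and is a cover for both the \'eh-topology and the $v$-topology. Applying
this to successive coskeleta, we get a hypercover $Y_\bullet\to Y$ for both topologies, with $Y_n$ smooth and proper over~$Y$.

The inverse images of the quasi-compact open subsets of $Y$ are cofinal among those of $Y_n$. Filtered colimits commute with totalizations of complexes in degrees~$\geq0$. Hence
$D$, $\rg_{{\rm dR},c}(Y)$ and the two sides of (\ref{inverted}) are the totalizations of their analogues for the~$Y_n$. It follows that $D$ has ind-finite cohomology, that the
Hyodo--Kato isomorphism holds, and that (\ref{inverted}) holds after any truncation $\tau_{\leq r}$.

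Finally, $D$ is bounded in terms of $\dim Y$. This follows by induction on the dimension, from the Mayer--Vietoris triangle of a desingularization of $Y_{\rm red}$. We obtain
(\ref{inverted}) as in the smooth case.

\smallskip
Now the exact sequence $0\to\Q_p\to\BB^I\overset{\varphi-1}{\longrightarrow}\BB^{I'}\to0$ gives
$$\RR_?(Y,\Q_p)\simeq[\varphi-1:\RR_?(Y,\BB^I)\to\RR_?(Y,\BB^{I'})].$$
Inverting $t$ in the two terms on the right defines a morphism with negligible cone. Its target is $\VV(D)$, by (\ref{inverted}) and lemma~\ref{bundle}\,(ii).
\end{proof}

Combining this with lemma~\ref{formal}\,(i) and th.\,\ref{linear}, we obtain a statement in which the period sheaf is arbitrary.

\begin{theo}\label{general}
Let $Y$ and $?$ be as in prop.\,\ref{period}. Let $\Lambda$ be a local sheaf of $\BB_{\rm FF}$-modules with $H^i(L,\Lambda)=0$ for all $L$ and all $i\geq1$. Then, naturally in $Y$
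and $\Lambda$,
$$\Hom_{\fnr}(\rg_{{\rm HK},?}(Y_C),\Lambda^\sm)^{G_K}\simeq\RHom_{G_K}(\RR_?(Y,\Q_p),\Lambda).$$
\end{theo}

\subsection{Proof of theorem~\ref{main2}}
We treat both kinds of support at once, which takes care of (iv). Put $D=\rg_{{\rm HK},?}(Y_C)$, and let $\Lambda$ be $\BB_{\rm pFF}$, $\BB_{\rm ac}$ or $\BB_{\rm pdR}$.

\smallskip
$\bullet$ \emph{The isomorphism.} By definition $\Lambda^\ind={\rm LC}(G_K,\Q)\otimes_\Q\Lambda$, where ${\rm LC}$ denotes locally constant functions. The Galois action defining this sheaf
is $(gf)(x)=g(f(g^{-1}x))$. The sheaf $\Lambda^\ind$ is local by prop.\,\ref{local}. It has no higher cohomology over any $L$, by Shapiro's lemma, and
$(\Lambda^\ind)^\sm={\rm LC}(G_K,\Lambda^\sm)$. Frobenius reciprocity identifies $u\in\Hom_{\fnr}(D,\Lambda^\sm)$ with the equivariant map
$$D\to{\rm LC}(G_K,\Lambda^\sm),\qquad v\mapsto\big(x\mapsto x(u(x^{-1}v))\big).$$
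So th.\,\ref{general} gives
\begin{equation}\label{final}
\Hom_{\fnr}(D,\Lambda^\sm)\simeq\RHom_{G_K}(\RR_?(Y,\Q_p),\Lambda^\ind).
\end{equation}
For $\BB_{\rm pFF}$ and $\BB_{\rm ac}$, the left side is $D^\vee$.

\smallskip
$\bullet$ \emph{The operators.} Elements $h\in G_K$ and $a\in\fnr$ act on the sheaf $\Lambda^\ind$ by the endomorphisms $(h\cdot f)(x)=f(xh)$ and $(a\cdot f)(x)=x(a)f(x)$. These correspond to
$u\mapsto huh^{-1}$ and $u\mapsto au$. The operators $\varphi$ and $N$ act on $\Lambda^\ind$ pointwise. By naturality in $\Lambda$ and rem.\,\ref{operators}, the isomorphism (\ref{final}) respects all
these actions. For $\BB_{\rm ac}$, it is an isomorphism in the derived category of $(\varphi,N,G_K)$-modules.

For smooth $Y$ of pure dimension $d$, multiplication by $t^d$ gives $\VV(D)(d)\simeq\VV(D\{d\})$. The same argument, followed by the duality of th.\,\ref{input}\,(i), yields the formula for
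$\rg_{\rm HK}(Y_C)$. This proves (iii), and (i) except for the condensed structures.

\smallskip
$\bullet$ \emph{De Rham cohomology.} Apply th.\,\ref{general} to $\BB_{\rm pdR}$. By the Hyodo--Kato isomorphism, its left side is
$$\Hom_{\fnr}(D,\overline K)^{G_K}\simeq\Hom_K(\rg_{{\rm dR},?}(Y),\overline K)^{G_K}=\rg_{{\rm dR},?}(Y)^\vee .$$
By naturality of (\ref{final}), the map $\BB_{\rm pFF}^\ind\to\BB_{\rm pdR}^\ind$ induces the inclusion $D^\vee\to\Hom_{\fnr}(D,\overline K)$. In terms of de Rham cohomology, this is the map
$D^\vee\to\Hom_K(\rg_{{\rm dR},?}(Y),\overline K)$ dual to the Hyodo--Kato isomorphism. For smooth $Y$ and $?=c$, it is the Hyodo--Kato morphism of $\rg_{\rm HK}(Y_C)$, because the two Poincar\'e
dualities are compatible. This proves~(ii).

\smallskip
$\bullet$ \emph{Condensed structures.} Let $T$ be a profinite set. The proof of \cite[th.\,3.19]{CGN} presents $\bpff$ as a filtered union of Fr\'echet $G_L$-modules $M$ with the following properties:
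$H^0(G_L,M)=F_L$, $H^i(G_L,M)=0$ for $i\geq2$, and $H^1(G_L,M)$ maps to zero in the cohomology of a larger member~$M'$. So the maps
$$C^{i-1}(G_L,M)\to Z^i(G_L,M)\quad(i\geq2),\qquad
Z^1(G_L,M)\times_{Z^1(G_L,M')}M'\to Z^1(G_L,M)$$
are continuous surjections of Fr\'echet spaces, and continuous maps from $T$ lift along them. Hence $\rg(L,\BB_{\rm pFF}^T)={\mathscr C}(T,F_L)[0]$.

The sheaf $(\BB_{\rm pFF}^T)^\ind=(\BB_{\rm pFF}^\ind)^T$ is local, since $\RHHom(\hO,-)$ commutes with $(-)^T$. So (\ref{final}) also holds for $\Lambda=\BB_{\rm pFF}^T$, naturally in~$T$. Its left side is then
$\Hom_{\fnr}(D,\varinjlim_L{\mathscr C}(T,F_L))$, which is the value on $T$ of the condensed dual of~$D$. \qed

\subsection{The position of the limit}
There is a natural map
$$\varinjlim\nolimits_L\RHom_{G_L}(A,\Lambda)=\varinjlim\nolimits_L\RHom_{G_K}(A,{\rm Ind}_{G_L}^{G_K}\Lambda)
\to\RHom_{G_K}(A,\Lambda^\ind).$$
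We can now say exactly what is lost by leaving the limit outside.

\begin{prop}\label{outside}
Let $Y$ be smooth and partially proper of pure dimension~$d$. The $i$-th cohomology group of the right side of conj.\,\ref{conj} is $H^i_{\rm HK}(Y_C)^\sm$. So the formula of conj.\,\ref{conj} holds as displayed if and only
if $G_K$ acts smoothly on Hyodo--Kato cohomology. If $\kappa\neq\overline\kappa$, this happens if and only if the de Rham cohomology of $Y$ is finite-dimensional.
\end{prop}
\begin{proof}
Th.\,\ref{general} over $L$, together with Poincar\'e duality, shows that the $i$-th cohomology group of the term of index $L$ is $H^i_{\rm HK}(Y_C)^{G_L}$. This gives the first two assertions.

Write $H^{2d-i}_{{\rm HK},c}(Y_C)=\bigoplus_nD_n$, with $D_n$ nonzero, finite-dimensional and $G_K$-stable. Then $H^i_{\rm HK}(Y_C)=\prod_nD_n^\vee$ as a $G_K$-module. The number of factors is finite exactly when
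$H^i_{\rm dR}(Y)$ is finite-dimensional, and in that case the action is smooth.

Suppose that there are infinitely many factors $D_1^\vee,D_2^\vee,\dots$, and that $\kappa\neq\overline\kappa$. Then $[\overline\kappa:\kappa]=\infty$ by the Artin--Schreier theorem. Choose a nonzero $x_n\in D_n^\vee$, fixed by some
$G_{L_n}$, and $a_n\in\fnr$ of degree at least $n$ over $F_{L_n}$. The orbit of $a_nx_n$ has at least $n$ elements, so the vector $(a_nx_n)_n$ is not smooth.
\end{proof}

\begin{rema}
(i) If $[K:\Q_p]<\infty$, one can apply th.\,\ref{main2}\,(iii) over the completion of $K^{\rm nr}$. This recovers the Hyodo--Kato complex over $\breve F$ in the derived category of $(\varphi,N)$-modules with an action of the inertia group.

(ii) We do not remove the finiteness hypothesis from th.\,\ref{main2}\,(iv). For a countable disjoint union of points, the question already involves the derived dual of the Fr\'echet space $\prod_{n\geq0}\Q_p$. This is the difficulty
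noted in \cite[\S\,1.1.2]{CGLN}.
\end{rema}

\end{document}
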